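# Null-vector equations for annulus SLE: classification of partition functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<\kappa\le4$ we determine all non-negative solutions of the null-vector equations with $N$ marked points on one boundary component of an annulus. No growth condition is assumed. Each solution is uniquely a sum over annular link patterns. Linked points are joined by Lawler's SLE measure, and the curves from the other points run to the inner boundary. An even number of such curves carries one continuous parameter, and their partition functions are Coulomb gas integrals. An odd number carries no parameter. Consequently, for odd $N$ the space of all solutions has dimension exactly $2^{N-1}$ and has a basis of positive solutions.

## 1. Introduction

Conformal invariance and the domain Markov property leave a single parameter $\kappa$ for a curve between two boundary points of a simply connected domain [Sch]. With more marked points, further data are needed. Dubédat [Dub] and Bauer, Bernard and Kytölä [BBK] identified these data as a partition function, that is, a positive solution of the null-vector (BPZ) equations.

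In a simply connected domain these solutions are well understood. Flores and Kleban [FK] showed that the Möbius covariant solutions with $2n$ points and power-law growth form a space whose dimension is the $n$-th Catalan number. A basis indexed by link patterns was constructed in [KP], and its positivity for $\kappa\le4$ was proved in [PW]. Recent classifications in the chordal and radial settings appear in [CHW, HW].

In an annulus the equations contain a derivative in the modulus, and earlier work has concentrated on particular solutions. Zhan [Zh15] constructed solutions by a Feynman–Kac formula. Lawler [Law] used the Brownian loop measure, and Jahangoshahi and Lawler [JL] treated several curves. Byun, Kang and Tak [BKT] developed conformal field theory in the annulus and obtained, by screening, a two-parameter family of Coulomb gas solutions with two marked points. See [ABK] for higher connectivity and [HBB, HLW] for $\kappa=4$.

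It is observed in [BKT] that the solution space is infinite-dimensional. This raises three questions. What are all the partition functions? Which curves do they describe? Where do the Coulomb gas integrals sit among them?

In this paper we answer these questions for $\kappa\le4$ and any number of points on one boundary component. The Coulomb gas integrals, with screening charges moved to the inner boundary, are exactly the extreme solutions in which an even number of curves all cross the annulus. Infinite dimensionality turns out to depend on parity: it fails whenever the number of marked points is odd.

Several ingredients come from earlier work. Removing one link at a time through two-point asymptotics is the method of [FK, PW]. The sum of the equations is the non-stationary elliptic Calogero–Sutherland equation [EK], and integrals of the type used here go back to [FV]. Brownian motion in an affine Weyl chamber was studied in [Def]. What is added here is a removability theorem for multiple collisions, a determination of the Martin boundary through convexity, and the selection of those boundary points that satisfy each equation separately.

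## 2. Main results

### 2.1. Notation

Throughout, $0<\kappa\le4$ and
$$h=\frac{6-\kappa}{2\kappa},\qquad g=\frac4\kappa,\qquad \mathbf c=h(3\kappa-8),\qquad \lambda=\frac{(\kappa-4)^2}{16\kappa}.$$
As in [Zh15, BKT], we use
$$\Theta(r,x)=\sqrt{\frac\pi r}\sum_{n\in\mathbb Z}(-1)^ne^{-(x-\pi+2\pi n)^2/4r},\qquad \Theta_I(r,x)=\sqrt{\frac\pi r}\sum_{n\in\mathbb Z}e^{-(x-\pi+2\pi n)^2/4r},$$
and $H=2\Theta'/\Theta$, $H_I=2\Theta_I'/\Theta_I$. Primes denote derivatives in the space variable, and $r$ is often suppressed.

### 2.2. Basic setup

The annulus is $\{0<\operatorname{Im}z<r\}/2\pi\mathbb Z$. The marked points $x_1<\dots<x_N<x_1+2\pi$ lie on the real boundary, which we call outer. A *solution* is a smooth function $Z(r,x)$, invariant under a common translation of the $x_j$, that is annihilated by all the operators
$$\mathcal D_j=\frac\kappa2\partial_j^2+\sum_{k\ne j}\Big(H(x_k-x_j)\partial_k+hH'(x_k-x_j)\Big)-\partial_r+C(r). \tag{2.1}$$
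For $N=2$ this is the equation of [Zh15, BKT]. Changing $C(r)$ only multiplies the solutions by a function of $r$.

We also use strip coordinates
$$L=2\pi^2/r,\qquad u_j=\pi x_j/r,\qquad u_{j+N}=u_j+L,\qquad G_i=u_{i+1}-u_i .$$
A state is then a vector of gaps $G\in(0,\infty)^N$, with $\sum G_i=L$. We have $H(r,x)=\frac\pi rK(u)-\frac xr$, where
$$K(u)=\mathrm{p.v.}\sum_{n\in\mathbb Z}\coth\frac{u+nL}2,\qquad K'<0 .$$
We choose $C(r)$ so that $\mathcal D_j=(\pi/r)^2D_j$, where, with derivatives now taken in $u$,
$$D_j=\frac\kappa2\partial_j^2+2\partial_L+\sum_{k\ne j}\Big(K(u_k-u_j)\partial_k+hK'(u_k-u_j)\Big)+\omega(L),\qquad \omega=\frac1{2\kappa}-h\sum_{n\ge1}\sinh^{-2}\frac{nL}2 . \tag{2.2}$$

Let $\mathbf W^j$ be the law of the annulus Loewner chain from $u_j$ driven by $\sqrt\kappa B$, weighted by the exponential of the time integral of the zeroth-order coefficient of $D_j$. The equation $D_jZ=0$ says that $Z$ is a local martingale for $\mathbf W^j$. For $Z\geq 0$, the *$Z$-chain from $u_j$* is the corresponding Doob transform. Its driving function has drift $\kappa\,\partial_j\log Z$.

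A *link pattern* $\alpha$ is an isotopy class of disjoint arcs, called links, that join some marked points in pairs. Unpaired points are called *defects*, and no link may separate a defect from the inner boundary. Write $d(\alpha)$ for the number of defects. There are $\binom N{(N-d)/2}$ patterns with $d$ defects.

We recall Lawler's measure $\mu_\alpha$ on systems of arcs $\gamma$ realizing $\alpha$ [KL, Law]. Let $D$ be a union of disjoint simply connected neighborhoods of the arcs. On $\{\gamma\subset D\}$, the measure $\mu_\alpha$ is the product of the chordal $\mathrm{SLE}_\kappa$ measures in the components of $D$, multiplied by $e^{-\mathbf c\Lambda(\gamma,D)/2}$. Here:

- each chordal measure has as its mass the $h$-th power of the boundary Poisson kernel, normalized as $|u-u'|^{-2}$ in the half-plane;
- $\Lambda(\gamma,D)$ is the Brownian loop measure of the contractible loops that meet $\gamma$ and leave $D$.

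Lawler also counts non-contractible loops, which only changes the measure by a function of the moduli before and after cutting. Given some of the arcs, the others are distributed according to the same type of measure in the complement. This is the *cascade relation*.

Removing $\gamma$ leaves one annulus. Let $\phi$ map it to strip coordinates, with period $L'$, and let $G'$ be the resulting state of the defects. Define
$$T_\alpha Y(G)=\int e^{\lambda(L'-L)}\prod_{k\ \mathrm{defect}}\phi'(u_k)^h\;Y(G')\,\mu_\alpha(d\gamma). \tag{2.3}$$
If $d(\alpha)=0$, then $Y$ is a function of $L'$ alone. In that case $T_\alpha$ extends to measures $Y$ on $(0,\infty)$, as explained in Section 6.

### 2.3. Statement of main results

Put $\Xi=\prod_{j<k}\Theta(x_k-x_j)^{2/\kappa}$. We call a solution *regular* if $Z/\Xi$ is bounded whenever $r$ stays in a compact subset of $(0,\infty)$. For $N=2n$ and $a\in[0,1]$, set
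$$Z_{N,a}=A(r)\,\Xi\int\prod_{k<l}\Theta(\zeta_l-\zeta_k)^{8/\kappa}\prod_{j,k}\Theta_I(x_j-\zeta_k)^{-4/\kappa}\exp\Big(-\frac{(\sum x_j-2\sum\zeta_k-2\pi a)^2}{2\kappa r}\Big)d\zeta. \tag{2.4}$$
The integral is over $\{\zeta\in\mathbb R^n:\zeta_1<\dots<\zeta_n<\zeta_1+2\pi\}$. The factor $A(r)>0$ accounts for the choice of $C(r)$.

**Theorem A.** *If $N$ is even, the non-negative regular solutions are exactly the functions $\int Z_{N,a}\,m(da)$, with $m$ a finite positive measure on $[0,1]$, and $m$ is unique. If $N$ is odd, they are exactly the non-negative multiples of one positive solution $Z_N$, given by (5.4).*

**Example.** For $\kappa=4$ and odd $N$, up to a factor depending on $r$,
$$Z_N=\prod_{j<k}\Theta(2r,x_k-x_j)\,\Theta(r,x_k-x_j)^{-1/2}.$$

**Theorem B.** *Every non-negative solution has a unique representation*
$$Z=\sum_\alpha T_\alpha Y_\alpha ,$$
*where $Y_\alpha$ is a non-negative regular solution with $d(\alpha)$ points if $d(\alpha)\ge1$, and a positive Radon measure on $(0,\infty)$ if $d(\alpha)=0$.*

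*Conversely, $T_\alpha Y_\alpha$ is always a solution if $d(\alpha)\ge1$. If $d(\alpha)=0$, it is a solution whenever it is locally integrable, for instance when $Y_\alpha$ has a bounded density.*

*For $Z=T_\alpha Y_\alpha$, the $Z$-chain from a linked point almost surely has its partner in its closure and cuts off the boundary interval under the link. The $Z$-chain from a defect almost surely approaches the inner boundary.*

**Theorem C.** *Let $N$ be odd. The space of all solutions, with no sign or growth condition, has dimension $2^{N-1}$. The positive functions $T_\alpha Z_{d(\alpha)}$ form a basis. A solution is non-negative if and only if its coefficients in this basis are non-negative.*

**Example.** For $N=2$, a non-negative solution of the equation in [Zh15, BKT] amounts to three measures. Two describe the modulus left by a curve passing on either side of the hole. The third is a mixing measure for the integrals (2.4), whose curves run to the inner boundary.

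We do not treat $\kappa>4$, or marked points on both boundary components. In both cases the potential $V$ of Lemma 3.3 is in general no longer convex.

### 2.4. Organization of the paper

Section 3 collects identities for the operators. Section 4 studies collisions of marked points. Theorem A is proved in Section 5, and Theorems B and C in Section 6.

## 3. Null-vector operators

We call $\sum_jD_jZ=0$ the *summed equation*. It is parabolic, so its locally integrable weak solutions are smooth. The configurations $x$ modulo translation form an open simplex, the *alcove*, whose *walls* are the sets $\{G_i=0\}$.

### 3.1. Commutation relation

**Lemma 3.1.** *On translation invariant functions,*
$$\big(D_k+2K'(u_j-u_k)\big)D_j=\big(D_j+2K'(u_j-u_k)\big)D_k .$$

*Proof.* Put $y=x_j-x_k$. Expand $(\mathcal D_k+2H'(y))\mathcal D_j-(\mathcal D_j+2H'(y))\mathcal D_k$, using $\partial_rH=H''+HH'$ and $\kappa(1+2h)=6$.

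The second-order terms cancel, and so do the zeroth-order terms involving only $x_j$ and $x_k$. Both $\partial_j$ and $\partial_k$ have coefficient $-2\partial_rH(y)$. For another index $l$, the coefficient of $\partial_l$ is an elliptic function of $x_l$ whose poles cancel. Its value at $x_l=x_j$ is again $-2\partial_rH(y)$, and the zeroth-order term attached to $x_l$ is $h$ times its derivative, hence zero.

The difference therefore equals $-2\partial_rH(y)\sum_l\partial_l$. Now substitute $\mathcal D_j=(\pi/r)^2D_j$ and $H'=(\pi/r)^2K'-1/r$. ∎

### 3.2. The Dyson gauge

Write $f=Z/\Xi$ and $H_{jk}=H(x_j-x_k)$.

**Lemma 3.2.** *We have $\Xi^{-1}\mathcal D_j\Xi=\mathcal L_j+U_j$, where*
$$\mathcal L_j=\frac\kappa2\partial_j^2+\sum_{k\ne j}H_{jk}(\partial_j-\partial_k)-\partial_r$$
*and $U_j$ is smooth up to the walls. For any set $J$ of indices, the diffusion generated by $\sum_{j\in J}\mathcal L_j$ does not hit the walls while $r>0$.*

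*Proof.* The functions $H'+H^2/2$ and $H_{jk}H_{jl}+H_{kj}H_{kl}+H_{lj}H_{lk}$ are smooth. Together with $2h=6/\kappa-1$, this cancels the poles of $U_j$. The same identities give
$$\mathcal L_j\log\Xi^{\kappa/2}=\frac{6-\kappa}8\sum_kH_{jk}^2+\frac14\Big(\sum_kH_{jk}\Big)^2+\text{smooth}.$$
This is bounded below, locally in $r$, so $\log\Xi$ cannot reach $-\infty$. ∎

### 3.3. The Calogero gauge

Let $\varrho$ run over the differences $u_k-u_j$ with $1\le j\le N$, $k>j$ and $k\not\equiv j \pmod N$. Put
$$\Pi=\prod_{n\ge1}(1-e^{-nL})^{N-1}\prod_\varrho(1-e^{-\varrho}),\qquad \psi=\Pi^{2/\kappa}Z,\qquad \Delta=\sum_j(\partial_{G_{j-1}}-\partial_{G_j})^2,\qquad \partial_{\mathbf 1}=\sum_i\partial_{G_i}.$$

**Lemma 3.3.** *The summed equation is equivalent to*
$$\frac\kappa2\Delta\psi+2\partial_{\mathbf 1}\psi+\frac N{2\kappa}\psi=V\psi,\qquad V=(g-1)\sum_\varrho\sinh^{-2}\frac\varrho2+Nh\sum_{n\ge1}\sinh^{-2}\frac{nL}2 .$$
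*The function $V$ is non-negative and convex.*

*Proof.* Let $\varphi=\log\Pi$, and let $\nabla$ be the gradient in $u$ at fixed $L$. Then
$$\sum_jD_j=\frac\kappa2\Delta+2\partial_{\mathbf 1}+2\nabla\varphi\cdot\nabla+2h\Delta\varphi+N\omega,\qquad \Delta\varphi=-\frac12\sum_\varrho\sinh^{-2}\frac\varrho2 .$$
Macdonald's denominator identity for $A_{N-1}^{(1)}$ [Mac] writes $\Pi$ as a signed sum of terms $e^{-n\cdot G}$ with $\sum(n_{j-1}-n_j)^2=2\sum n_i$. Hence
$$(\Delta+2\partial_{\mathbf 1})\Pi=0. \tag{3.1}$$
Conjugating by $\Pi^{2/\kappa}$ and using (3.1) gives the stated equation. ∎

## 4. Collisions of marked points

In this section we show that a non-negative solution has a trace on each wall, and that it is regular if all its traces vanish.

### 4.1. Dyson's heat kernel

Let $w=\prod_{j<k}\sin^{2g}\frac{x_k-x_j}2$ and $\mathcal A=\frac\kappa2w^{-1}\nabla\cdot w\nabla$. Multiplying $f$ by a smooth positive function, even across the walls, we obtain a function $\tilde f$ for which the summed equation reads
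$$N\partial_r\tilde f=\mathcal A\tilde f+U\tilde f,$$
with $U$ smooth up to the walls.

A positive power of $w$ is concave on the alcove. Hence $w\,dx$ is doubling and satisfies the Poincaré inequality, and the heat kernel of $\mathcal A$ obeys two-sided Gaussian bounds [Stu]. We call a test function *admissible* if it is smooth and even across every wall.

**Lemma 4.1.** *Let $Z\ge0$ solve the summed equation. Then $\int fw\,dx$ is locally bounded in $r$. The distribution $\nu=(N\partial_r-\mathcal A-U)\tilde f$, tested against admissible functions with the weight $w$, is a positive measure on the walls. The function $f$ is bounded near every point outside the support of $\nu$.*

*Proof.* The diffusion generated by $\mathcal A$ avoids the walls. Fatou's lemma and the lower Gaussian bound therefore give $\tilde f(r+1,x)\ge c\int\tilde f(r,\cdot)w$.

In the open alcove, $(N\partial_r-\mathcal A)(\tilde f\wedge n)\ge U\tilde f\,1_{\tilde f<n}$. Since $\tilde f\wedge n$ is bounded, this inequality also holds against admissible test functions. Indeed, cutting off the region $w^{1/2g}<\delta$ produces an error $O(\delta^{2g-1})$. Letting $n\to\infty$ gives $\nu\ge0$.

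Testing against the eigenfunctions of $\mathcal A$, which are Jack polynomials, gives Duhamel's formula with source $U\tilde f+\nu$. As $U$ is bounded, $\tilde f$ is at most a constant times the sum of the heat flow of an earlier time slice and the heat potential of $\nu$. The upper Gaussian bound gives the last claim. ∎

### 4.2. Traces

**Lemma 4.2.** *Let $Z\ge0$ be a solution with $N\ge2$. As $G_i\to0$, the function $G_i^{2h}Z$ converges vaguely in the remaining variables to a limit $\ell_iZ$, which does not depend on the point of collision. The limit is a non-negative solution with $N-2$ points, or a Radon measure in $L$ if $N=2$. If $\ell_iZ=0$, then $\nu$ does not charge the open face $\{G_i=0\}$.*

*Proof.* Put $\varepsilon=x_{i+1}-x_i$. Near the open face, $w^{1/2}\tilde f$ solves a heat equation with potential $\kappa g(g-1)\varepsilon^{-2}$ plus a smooth function. Let $F(\varepsilon)$ be the integral of $\varepsilon^{-g}w^{1/2}\tilde f$ against a test function in $r$ and the tangential variables. Then $|(\varepsilon^{2g}F')'|$ is bounded by a constant times the integral of $fw$ over a compact part of the slice at height $\varepsilon$. By Lemma 4.1 this is integrable at $\varepsilon=0$.

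Thus $\varepsilon^{2g}F'$ has a limit, and by Green's formula this limit is the flux $\nu$ through the face, up to a nonzero factor. Hence $\varepsilon^{2g-1}F$ converges, and $\varepsilon\partial_\varepsilon(\varepsilon^{2g-1}F)\to0$. Now $\varepsilon^{g-1}w^{1/2}\tilde f$ equals $G_i^{2h}Z$ up to a smooth positive factor. This proves the convergence and the last claim.

Let $u$ be the midpoint of the pair. Multiply $(D_i-D_{i+1})Z=0$ by $G_i^{2h+1}$ and pass to the limit. We get $(8-\kappa)\partial_u\ell_iZ=0$.

For $j\ne i,i+1$, the pair contributes to $D_j$ the terms
$$K(u-u_j)\partial_u+K'(u-u_j)\,(G_i\partial_{G_i}+2h)+O(G_i^2).$$
These vanish in the limit. So $\ell_iZ$ is a weak solution with $N-2$ points, hence smooth if $N\ge3$. ∎

### 4.3. Removability of multiple collisions

**Proposition 4.3.** *A non-negative solution with $\ell_iZ=0$ for all $i$ is regular.*

*Proof.* Suppose that the closed set of points near which $f$ is unbounded is not empty. Choose a point $p$ in it with the fewest vanishing gaps. Near $p$, the function $f$ is then locally bounded off the stratum on which all these gaps vanish. At $p$ the marked points form clusters.

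*Case 1: some cluster $x_b,\dots,x_{b'}$ has at least three points.* Start near $p$ and run the diffusion $\sum_{b<j<b'}\mathcal L_j$, which grows only the interior points of the cluster. The diameter $\sigma=x_{b'}-x_b$ has no martingale part, and $d\sigma/dt\ge c/\sigma$. Stop when $\sigma$ reaches a small fixed $\delta$.

This takes time $O(\delta^2)$, and every point moves by $O(\delta)$. The path avoids the walls by Lemma 3.2. It also stays in a compact set that misses the stratum, so $f$ is bounded along it. By optional stopping, $f$ at the starting point is at most a constant times the supremum of $f$ on $\{\sigma=\delta\}$ near $p$. This supremum is finite, which is a contradiction.

*Case 2: all nontrivial clusters are pairs.* If there is only one pair, then $\nu=0$ near $p$ by Lemma 4.2.

Suppose there are at least two. Split the summed operator into one piece for each pair and one piece for each remaining point. Each piece annihilates $\tilde f$. Its adjoint with respect to $w$ maps admissible test functions supported near $p$ to bounded functions.

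Given a piece, choose a pair that does not belong to it, with gap $\varepsilon$. Multiply the test function by a cutoff $\chi(\varepsilon/\delta)$ that vanishes near $\varepsilon=0$. On the new support $f$ is bounded, so the weak equation for this piece holds there, as in Lemma 4.1. The piece differentiates $\varepsilon$ only through a term $O(\varepsilon)\partial_\varepsilon$. The error caused by the cutoff is therefore $O(\int_{\varepsilon<2\delta}fw)$, which tends to zero.

Summing over the pieces gives $\nu=0$ near $p$. With one pair or with several, Lemma 4.1 now gives a contradiction. ∎

## 5. Regular solutions

We first show that a regular solution is determined by the law of an asymptotic velocity. We then find which velocities the individual equations allow, and construct a solution for each.

### 5.1. Bridges in a convex potential

Let $X$ be the diffusion generated by $\frac\kappa2\Delta+2\partial_{\mathbf 1}$. Its coordinates sum to $L+2Nt$, so $X_t$ lies on a deterministic slice. Within slices we use the norm for which $\Delta$ is the Laplacian.

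Let $p_t$ be $e^{Nt/2\kappa}$ times the transition density of $X$. Let $q_t$ be the same kernel with killing at rate $V$ and on the walls. If $Z$ is regular, then $\psi$ vanishes continuously on the walls, and
$$\psi(G)=\int q_t(G,y)\psi(y)\,dy. \tag{5.1}$$
Fix a state $G^0$. A *bridge to $y$* is the killed process from $G^0$, conditioned on $X_t=y$.

**Lemma 5.1.** *The following hold, with $t$ large in (b) and (c).*

*(a) Bridges of duration $t$ to $y$ and $y'$ can be coupled so that $|X_s-X_s'|\le\frac st|y-y'|$.*

*(b) If $\min y_i\ge t^{2/3}$, then $q_t(G^0,y)\ge e^{-Ct^{1/3}}p_t(G^0,y)$.*

*(c) For every $y$, the bridge satisfies $|X_{t/2}-y/2|\le Ct^{5/6}$ with probability at least $1-C/t$.*

*Proof.* (a) Since $V$ and the orthant are convex, $q_s(G^0,\cdot)/p_s(G^0,\cdot)$ is log-concave by Prékopa's theorem [Pre]. So the Hessian of $\kappa\log q_s(G^0,\cdot)$ is at most $-1/s$. Up to a constant vector, the gradient of this function is the drift of the time-reversed bridge. Drive both reversed bridges by the same Brownian motion. Then $|X_s-X_s'|/s$ does not increase as $s$ decreases.

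(b) At time $s$, move the straight line from $G^0$ to $y$ toward the center of the slice by the fraction $\frac12s(1+s)^{-4/3}(1-s/t)$. The coordinates of the new path exceed $c(1+s^{2/3})$, and the modification has Dirichlet energy $O(t^{1/3})$. By the Cameron–Martin formula, the free bridge stays within $c'(1+s^{2/3})$ of this path with probability at least $e^{-Ct^{1/3}}$. For small $c'$, it then avoids the walls and $\int V$ is bounded.

(c) By (a) we may move $y$ by $O(t^{2/3})$ and so assume that (b) applies. For the free bridge, a deviation of $t^{5/6}$ has probability at most $e^{-ct^{2/3}}$. Divide by the lower bound in (b). ∎

Let $Z\ge0$ be regular, with $\psi(G^0)>0$. By (5.1), weighting the killed process by $\psi(X_t)/\psi(G^0)$ defines a probability measure $\mathbf Q^\psi$.

**Lemma 5.2.** *Under $\mathbf Q^\psi$, the sequence $2^{-n}X_{2^n}$ converges almost surely to a vector $v\ge0$ with $\sum v_i=2N$. Let $m_\psi$ be its law. Then $X_s$ has law $\int Q^v_s\,m_\psi(dv)$, where the measures $Q_s^v$ do not depend on $\psi$.*

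*Proof.* Given $X_t$, the past is a bridge. Convergence follows from Lemma 5.1(c) and the Borel–Cantelli lemma.

Suppose that $2^{-n}y_n\to v$, and let $n'\ge n$. By (c), the bridge to $y_{n'}$ passes at time $2^n$ within $o(2^n)$ of $y_n$, with probability $1-o(1)$ as $n\to\infty$. By (a), the laws at time $s$ of the bridges to $y_n$ form a Cauchy sequence. Interlacing two sequences shows that the limit $Q^v_s$ depends only on $v$. Now condition on $X_{2^n}$ and let $n\to\infty$. ∎

### 5.2. Admissible velocities

For $\theta\in\mathbb R^N$ put $e_\theta=e^{-\theta\cdot G}$ and
$$b_j(\theta)=\frac\kappa2(\theta_{j-1}-\theta_j)^2-\theta_{j-1}-\theta_j+\frac1{2\kappa},\qquad v_i(\theta)=2+\kappa(\theta_{i-1}+\theta_{i+1}-2\theta_i).$$
Each $v$ with $\sum v_i=2N$ equals $v(\theta)$ for exactly one $\theta$ with $\sum b_j(\theta)=0$. For this $\theta$, the function $e_\theta$ is harmonic for $p_t$, and the Doob transform by $e_\theta$ turns $X$ into Brownian motion with drift $v$. In particular, by the Gaussian tail bound,
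$$\psi\le C L^Me_\theta\ \text{ for large }L\quad\Longrightarrow\quad m_\psi=\delta_v. \tag{5.2}$$

We call $v\ge0$ *admissible* if $b_j(\theta)=0$ for every $j$. These equations say that $\kappa\theta_i=P_i^2$, with $P_i\ge0$ and $P_{i\pm1}\in\{1+P_i,|1-P_i|\}$. At an index where $P_i$ is maximal, $v_i=4(1-P_i)$. So $v\ge0$ forces all $P_i\le1$, and hence
$$P_{i-1}+P_i=1\quad\text{for all }i. \tag{5.3}$$
For odd $N$, the only admissible velocity has all $P_i=\frac12$. For even $N$, the admissible velocities form a segment parametrized by $a=P_N\in[0,1]$.

**Proposition 5.3.** *The measure $m_\psi$ is carried by the admissible velocities.*

*Proof.* Let $v\ge0$ be non-admissible, say $b_j(\theta)\ne0$. Put $\Psi=\psi/e_\theta$, so that
$$\frac\kappa2\Delta\Psi+\sum_iv_i\partial_{G_i}\Psi=V\Psi .$$

*Step 1: an a priori bound.* We claim that, uniformly for $y$ on the slice at time $t$,
$$\psi(y)\le e^{o(t)}/p_t(G^0,y),\qquad\text{that is,}\qquad\Psi(y)\le\exp\Big(\frac{|y-G^0-tv|^2}{2\kappa t}+o(t)\Big).$$
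If $\min y_i\ge2t^{2/3}$, this follows from (5.1), Lemma 5.1(b) and Harnack's inequality. A Harnack chain of $O(t^{2/3}+\log(1/d))$ steps extends it to points at distance $d$ from the walls, at the cost of a factor $1+d^{-M}$. Finally, $\psi$ extended by zero is a subsolution of the equation with $V=0$. The mean value inequality in $L^p$, with $pM<1$, removes the extra factor.

*Step 2: a contraction.* Let $\mathcal Q_R(G)$ be the set of points $G+sv+y$, with $0\le s\le R^2$ and $y$ tangent to the slices, $|y|\le R/2$.

Suppose first that $\min G_i\ge2R$. On $\mathcal Q_R(G)$, the coefficients of $D_j$ differ by $O(e^{-R})$ from those of
$$\frac\kappa2(\partial_{G_{j-1}}-\partial_{G_j})^2+\partial_{G_{j-1}}+\partial_{G_j}+\frac1{2\kappa},$$
and this operator multiplies $e_\theta$ by $b_j(\theta)$. Thus $D_jZ=0$ expresses $b_j(\theta)\Psi$ through derivatives of $\Psi$, up to $O(e^{-R})\Psi$. Interior parabolic estimates give $\Psi(G)\le(C/R)\sup_{\mathcal Q_R(G)}\Psi$. Fix $R$ so that $C/R\le\frac12$.

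Suppose next that $G_i<2R$ for some $i$, where $G$ is large and lies in a narrow cone around $v$. Then $v_i=0$. Brownian motion with drift $v$ leaves $\mathcal Q_{R'}(G)$ before hitting the $i$-th wall with probability $O(R/R')$. So for a large fixed $R'$ we have, in both situations,
$$\Psi(G)\le\tfrac12\sup_{\mathcal Q_{R'}(G)}\Psi .$$

*Step 3: iteration.* Let $|y-G^0-tv|\le\delta t$. Apply Step 2 $\lfloor\delta t\rfloor$ times, and then apply Step 1. This gives
$$\Psi(y)\le2^{-\lfloor\delta t\rfloor}\exp\big(C\delta^2(1+R')^2t+o(t)\big).$$
For small $\delta$ the right side is at most $e^{-ct}$. Hence $\mathbf Q^\psi(|X_t-G^0-tv|\le\delta t)\le Ce^{-ct}$, and $m_\psi$ vanishes near $v$. ∎

### 5.3. Screening on the inner boundary

**Proposition 5.4.** *Let $N=2n$. For a suitable $A(r)$, each $Z_{N,a}$ is a positive regular solution whose velocity is the admissible one with parameter $a$. These solutions are bounded on $\{L\ge L_0\}$ for each $L_0>0$, uniformly in $a$.*

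*Proof.* Let $I$ be the integrand of (2.4), including the factor $\Xi$. Up to a function of $r$, it is the Coulomb gas correlation function of [BKT] with Dirichlet boundary condition, with charges $\sqrt{2/\kappa}$ at the $x_j$ and $-2\sqrt{2/\kappa}$ at the points $\zeta_k+ir$. The latter charges have dimension one. The null-vector equation of [BKT, §5.2], continued analytically in the $\zeta_k$, therefore reads
$$\mathcal D_jI+\sum_k\partial_{\zeta_k}\big(H_I(\zeta_k-x_j)I\big)=c(r)I,$$
with $c(r)$ independent of $j$ and $a$. The integrand vanishes on the boundary of the domain of integration and has Gaussian decay. So the integral is a solution for a suitable $A(r)$. It is plainly positive and regular.

We now pass to strip coordinates. Give the charge $\sigma=1$ to each $u_j$ and $\sigma=-2$ to each screening point, and extend the configuration periodically. Let $P$ be the periodic step function that jumps by $\sigma$ at each charge and has mean $a-\frac1{2\pi}(\sum x_j-2\sum\zeta_k)$. On the $i$-th gap it takes values in $a+i+2\mathbb Z$. By Jacobi's triple product formula, $I$ equals, up to a function of $L$,
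$$\tilde I=\exp\Big(-\frac1\kappa\int_0^LP(u)^2du\Big)\prod\big(1\mp e^{-\mathrm{dist}}\big)^{2\sigma\sigma'/\kappa}.$$
The product is over pairs of charges modulo the period, with the minus sign for charges on the same boundary component. Every factor is at most $1$.

The function $\tilde I$ satisfies the equation above in strip coordinates, with some coefficient $\tilde c(L)$ on the right. Evaluate it at a configuration in which all distances are of order $L$. The leading term vanishes, because $P$ jumps by $1$ at $u_j$. Hence $\tilde c(L)=O(e^{-cL})$, and $Z_{N,a}$ equals $\int\tilde I$ times a factor that has a positive limit as $L\to\infty$.

On the $i$-th gap $|P|\ge P_i$, with $P_i$ as in (5.3). Summing over the possible values of $P$ gives $Z_{N,a}\le CL^ne_\theta$ for $L\ge L_0$. Now (5.2) identifies the velocity.

Within a gap, $P$ decreases in steps of $2$, so $|P|<1$ on at most one subinterval. The screening points in that gap are determined by the lengths of the other subintervals. Each such length $s$ carries a factor at most $e^{-s/\kappa}$. Hence $\int\tilde I$ is bounded on $\{L\ge L_0\}$. ∎

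### 5.4. An odd number of curves

For odd $N$, define
$$Z_N(G)=\Pi(G)^{-2/\kappa}e^{-L/4\kappa}\,\mathbf E_G\Big[e^{-\int_0^\infty V(X_s)ds};\ X\text{ never hits the walls}\Big]. \tag{5.4}$$

**Proposition 5.5.** *The function $Z_N$ is a positive regular solution, and $Z_N\le e^{-L/4\kappa}$.*

*Proof.* Positivity is clear, since all coordinates of $X$ have drift $2$. The corresponding $\psi$ satisfies (5.1) and is bounded on slices. So $Z_N$ solves the summed equation, and it is regular by the upper Gaussian bound of §4.1. It remains to check the individual equations and the upper bound.

On the slice $L=T$, choose a cutoff $\chi$ with bounded derivatives, equal to $1$ where $\min G_i\ge T/2N$ and to $0$ where $\min G_i\le T/4N$. Let $Z^T$ be the Feynman–Kac solution of the summed equation on $\{L\le T\}$ with terminal data $\chi e^{-T/4\kappa}$. Then $Z^T\to Z_N$ by dominated convergence. Since $D_je^{-L/4\kappa}\le0$, the maximum principle gives $Z^T\le e^{-L/4\kappa}$.

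Put $E_j=D_jZ^T$, so that $\sum E_j=0$. By Lemma 3.1,
$$\Big(\sum_kD_k\Big)E_j=2\sum_{k\ne j}K'(u_j-u_k)(E_k-E_j).$$
Because $K'<0$, the Euclidean norm $|E|$ is a subsolution of the summed equation.

Assume $\kappa<4$. We check that the walls do not contribute to the Feynman–Kac bound for $|E|$. The function $Z^T/\Xi$ is an expectation over the diffusion $\sum_j\mathcal L_j$, with smooth potential and smooth terminal data. The drift of this diffusion is the gradient of a concave function, since $H'<0$. Synchronous coupling therefore shows that $Z^T/\Xi$ is Lipschitz in $x$ up to the walls.

With $\Xi_0=\Xi^{\kappa/2}$, interior estimates then give $|E|/\Xi\le C_T/\Xi_0$. On the other hand, $\sum_j\mathcal L_j\Xi_0^{1-2g}=O(\Xi_0^{1-2g})$. So the diffusion reaches $\{\Xi_0=\delta\}$ before the terminal time with probability $O(\delta^{2g-1})$. Stopping there contributes $O(\delta^{2g-2})$, which tends to zero with $\delta$.

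Thus $|E|$ is bounded by the Feynman–Kac evolution of its terminal values. On the terminal slice,
$$E_j=\Big(D_j-\frac1N\sum_kD_k\Big)\big(\chi e^{-L/4\kappa}\big),$$
and this operator is tangent to the slice. So $e^{T/4\kappa}|E|$ is bounded there, and it is $O(e^{-cT})$ where $\chi=1$. The process $X$ ends in $\{\chi=1\}$ with probability tending to one. Hence $E\to0$ locally uniformly, and $D_jZ_N=0$.

The case $\kappa=4$ follows by letting $\kappa\uparrow4$ in (5.4), using dominated convergence. ∎

For $\kappa=4$, identity (3.1) shows that $X$ avoids the walls with probability $\Pi(G/2)$. This gives the formula in the example after Theorem A.

*Proof of Theorem A.* Let $Z\ge0$ be regular and nonzero, and choose $G^0$ with $\psi(G^0)>0$. By Proposition 5.3, $m_\psi$ is carried by the admissible velocities. By Propositions 5.4 and 5.5 and by (5.2), each admissible $v$ is the deterministic velocity of one of our positive solutions. Write $\psi_v$ for that solution in the Calogero gauge.

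By Lemma 5.2, $Q_s^v$ has density $q_s(G^0,\cdot)\psi_v/\psi_v(G^0)$. The same lemma then gives
$$\frac{\psi}{\psi(G^0)}=\int\frac{\psi_v}{\psi_v(G^0)}\,m_\psi(dv)$$
on all slices later than $G^0$. By (5.1) the identity holds everywhere.

The mixing measure is unique because it is determined by the law of the velocity. Conversely, finite mixtures are regular solutions, since (2.4) is positive and depends continuously on $a\in[0,1]$. ∎

## 6. Links

Write $T_i$ for the operator (2.3) of the pattern whose only link cuts off the $i$-th gap. By the cascade relation, each $T_\alpha$ is a composition of such operators.

### 6.1. Lawler's measure and Loewner chains

Let $\eta$ be a slit from $u_j$ in a simply connected subdomain $D$. Uniformize $D$ by the half-plane, and let $\xi_s$ be the chordal driving function of $\eta$. Let $\chi_s$ be the transition map from the uniformized slit domain to the strip coordinate of the slit annulus. The annulus driving function is $\chi_s(\xi_s)$, and the annulus time satisfies $dt=\chi_s'(\xi_s)^2ds$.

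Write $K(z)=2/z+K_1z+O(z^3)$, and let $S$ denote the Schwarzian derivative. By the Itô computation of [LSW, §5] (compare [Law]), the process
$$\chi_s'(\xi_s)^h\exp\Big(-\frac{\mathbf c}6\int S\chi_s(\xi_s)\,ds-h\int K_1\,dt\Big)$$
is a local martingale under the law $\mathbf P_D$ for which $\xi=\sqrt\kappa B$. Weighting by it makes the annulus driving function $\sqrt\kappa B$.

The bubble decomposition on the universal cover gives $\Lambda(\eta,D)=\frac13\int S\chi_s(\xi_s)ds-t/6$. Since $hK_1+\mathbf c/12+2\lambda=\omega$, we obtain
$$\mathbf W^j(d\eta)=e^{\lambda(L_t-L)}\prod_{k\ne j}\phi'(u_k)^h\Big(\frac{\chi_s'(\xi_s)}{\chi_0'(\xi_0)}\Big)^he^{-\mathbf c\Lambda(\eta,D)/2}\,\mathbf P_D(d\eta), \tag{6.1}$$
where $\phi$ uniformizes the slit annulus.

Combine (6.1) with the domain Markov property of SLE in $D$ and the additivity of the loop measure. For the weighted measure on arcs $\gamma$ that defines $T_i$, this gives two properties.

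- **(M)** An initial segment of $\gamma$ is distributed according to $\mathbf W^i$, and the rest according to the same weighted measure in the slit annulus. By the reversibility of SLE [Zh08], the same holds from $u_{i+1}$.
- **(C)** Let $j\ne i,i+1$. On the event that the two curves are disjoint, sampling $\eta$ from $\mathbf W^j$ and then $\gamma$ gives the same measure as sampling $\gamma$ and then $\eta$.

We also need a Feynman–Kac form of $T_i$. Put $\varepsilon=G_i$. Let $z$ consist of $L$ and the positions of the other points relative to $u_{i+1}$. Weight $\mathbf W^i$ by $\varepsilon^{-2h}$ and apply Girsanov's theorem, so that $\varepsilon$ becomes the Bessel process
$$d\varepsilon=\sqrt\kappa\,dB+(\kappa-4)\,dt/\varepsilon .$$
It hits zero at a finite time $\tau$, and $\int_0^\tau dt/\varepsilon<\infty$.

Given this path, $z$ follows an ODE flow $\Phi_t$. The remaining weight is a positive functional $\rho_t(z)$, which we set to zero once the flow leaves the state space. Itô's formula removes the stochastic integral from $\rho_t$, so $\rho_t$ is continuous in $z$ where the flow survives. On the open set where the flow survives up to time $\tau$, the map $\Phi_\tau$ is a diffeomorphism, and $\Phi_t\to\Phi_\tau$ in $C^1$ and $\rho_t\to\rho_\tau$, locally uniformly. Letting the slit complete the arc in (6.1) gives
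$$\varepsilon^{2h}\,T_iY(\varepsilon,z)=\mathbf E\big[\rho_\tau(z)\,Y(\Phi_\tau z)\big]. \tag{6.2}$$
Since measures can be pulled back by $\Phi_\tau$, this formula also defines $T_iY$ when $Y$ is a measure.

### 6.2. Adding and removing a link

**Lemma 6.1.** *In the sense of measures, the following hold.*

*(a) If $Z\ge0$ is a solution, then $T_i\ell_iZ\le Z$.*

*(b) If $Y\ge0$, then $\liminf_{G_i\to0}G_i^{2h}T_iY\ge Y$.*

*(c) If $Y\ge0$ is a solution and the pairs $i$ and $j$ are disjoint, then $\liminf_{G_j\to0}G_j^{2h}T_iY\ge T_i\ell_jY$.*

*Proof.* (a) Put $F_\varepsilon=\varepsilon^{2h}Z(\varepsilon,\cdot)$, and let $\tau_\delta$ be the hitting time of $\delta$. A non-negative local martingale is a supermartingale, so
$$F_\varepsilon(z)\ge\mathbf E\big[\rho_{\tau_\delta}(z)F_\delta(\Phi_{\tau_\delta}z)\big].$$
Integrate against a non-negative test function of $z$. For each Bessel path, change variables by $\Phi_{\tau_\delta}$. The transported test functions converge locally uniformly, and $F_\delta\to\ell_iZ$ vaguely. Fatou's lemma and (6.2) give (a).

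(b) As $\varepsilon\to0$, we have $\Phi_\tau\to\mathrm{id}$ and $\rho_\tau\to1$ in probability. Apply Fatou's lemma in the same way.

(c) Use the same argument, averaging also over $G_j\in[\delta,2\delta]$. The flow multiplies $G_j$ by $\phi'(u_j)(1+o(1))$. This is compensated by the factor $\phi'(u_j)^{2h}(1+o(1))$ contained in $\rho_\tau$. ∎

**Lemma 6.2.** *Assume Theorem B for $N-2$ points. Let $Y$ be a non-negative solution with $N-2$ points, or a measure if $N=2$. If $T_iY$ is locally integrable, then it is a solution. Its chains from $u_i$ and $u_{i+1}$ reach each other's starting point and cut off the $i$-th gap. Its chain from any other point is obtained by sampling $\gamma$ and then running the $Y$-chain in the complement of $\gamma$.*

*Proof.* Let $N\ge3$. Let $\sigma$ be the first time at which the driving function has moved by $\delta$, or time $\delta$ if that comes first. For small $\delta$, the slit stays in a small half-disc $O$ around its starting point $u_j$. We claim that
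$$T_iY(G)=\mathbf W^j\big[T_iY(G_\sigma)\big].$$
For $j=i,i+1$ this is (M).

For other $j$, by (C) it suffices to show that the $Y$-chain in the complement of $\gamma$ survives until $\sigma$. By Theorem B for $N-2$ points, its closure contains another marked point or meets the inner boundary. So it leaves $O$ before its lifetime, and the claim follows.

For a fixed driving function the Loewner flow is a diffeomorphism. Pair the claim with a test function and apply Itô's formula to the transported test function. This gives $D_jT_iY=0$ weakly, so $T_iY$ has a smooth version. Iterating (M) and (C) identifies the chains.

For $N=2$, the two equations coincide, and they follow from the Markov property in (6.2). The chain from $u_i$ closes the gap $G_i$, and the chain from $u_{i+1}$ is its mirror image.

If $Y$ is singular, the starting value $z$ in (6.2) depends on the Bessel path, so we check that the chain still reaches $u_{i+1}$. A boundary point at distance $\delta_t$ beyond $u_{i+1}$ satisfies
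$$d\log\delta_t=\Big(-\frac2{\varepsilon_t(\varepsilon_t+\delta_t)}+O(1)\Big)dt .$$
Without the $O(1)$ term, this equation describes chordal SLE in the half-plane, which swallows no point beyond its target. By comparison with it, for almost every Bessel path no such point is swallowed, for any $z$. So the closure of the chain contains $u_{i+1}$. ∎

### 6.3. Finiteness

**Lemma 6.3.** *If $Y\ge0$ is bounded on $\{L\ge L_0\}$ for each $L_0>0$, then $T_\alpha Y$ is locally bounded.*

*Proof.* First take $N=2$ and $Y=1$, and write $G$ for the gap under the link. Put
$$\Omega(G)=\sinh^{-2h}\frac G2\int_0^\pi\Big(\cosh\frac G2+\cos\vartheta\Big)^{g-1}d\vartheta .$$
By Laplace's integral, $\Omega$ is a multiple of $\sinh^{-2/\kappa}(G/2)\,P_{g-1}(\coth(G/2))$, where $P_{g-1}$ is the Legendre function. Hence
$$\frac\kappa2\Omega''+\coth\frac G2\,\Omega'-\frac h2\sinh^{-2}\frac G2\,\Omega+\frac1{2\kappa}\Omega=0.$$

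This accounts for the terms with $n=0$ in (2.2). Applied to $\sinh^{-2h}(G/2)$, the terms with $n\ne0$ multiply it by
$$-\frac h2\sum_{n\ne0}\Big(\coth\frac{G+nL}2-\coth\frac{nL}2\Big)^2\le0.$$
The ratio of $\Omega$ to this function is non-decreasing, and $K(G)<\coth(G/2)$. Therefore $D_1\Omega\le0$. Fatou's lemma in (6.2) gives $T_11\le C\Omega$.

Now take a general $\alpha$. The maximum principle for $\operatorname{Im}\phi$ gives $\phi'\le1$ on the outer boundary. So the factors at the defects in (2.3) are at most $1$, and removing a link does not increase the other gaps.

Given the outermost links, the remaining links lie in simply connected pockets. Their total mass is at most the product of the masses of the single arcs [KL, PW]. This is locally bounded, by monotonicity of the Poisson kernel.

Finally, integrate the outermost links one at a time. A link with endpoints $u,u'$ at distance $G$, whose current distance is $G'\le G$, contributes at most
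$$C\phi'(u)^h\phi'(u')^h\,\Omega(G')\le C\,\Omega(G).$$
Here we used the monotonicity of the Poisson kernel and of $\sinh^{2h}(G/2)\,\Omega(G)$. ∎

### 6.4. Proofs of Theorems B and C

*Proof of Theorem B.* We argue by induction on $N$ in steps of two. For $N=1$ every solution is regular. For $N=0$, "solution" means a measure in $L$.

*Step 1: $T_\alpha$ is well defined on measures.* We must show that $T_iT_jY=T_jT_iY$ for disjoint pairs. Let $Z=T_iT_jY$ be locally integrable. By Lemma 6.1(b, c), $\ell_jZ\ge T_iY$. By Lemma 6.1(a), $Z\ge T_jT_iY$. Now exchange $i$ and $j$.

*Step 2: existence of the representation.* Put $Z^{0}=Z$ and
$$Z^{i}=Z^{i-1}-T_i\ell_iZ^{i-1},\qquad 1\le i\le N.$$
By Lemmas 4.2, 6.1(a) and 6.2, each $Z^i$ is a non-negative solution. By Lemma 6.1(b), $\ell_iZ^i=0$. The sequence decreases, so all traces of $Z^N$ vanish, and $Z^N$ is regular by Proposition 4.3. Apply the induction hypothesis to each $\ell_iZ^{i-1}$ and collect terms.

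*Step 3: the chains.* For a regular solution, the chain from $u_j$ is the diffusion $\mathcal L_j$ weighted by a martingale that is bounded on compact intervals of $r$. By Lemma 3.2, it runs until $r=0$. The description of the chains of $T_\alpha Y_\alpha$ now follows from Lemma 6.2, by induction on the number of links.

*Step 4: uniqueness.* Write $i\in\alpha$ if $\alpha$ has a link that cuts off just the $i$-th gap. We claim that
$$\ell_iT_\alpha Y=\begin{cases}T_{\alpha\setminus i}Y,&i\in\alpha,\\0,&i\notin\alpha.\end{cases}$$
Let $W=\ell_iT_\alpha Y$, so that $T_iW\le T_\alpha Y$ by Lemma 6.1(a).

If $i\in\alpha$, put $Y'=T_{\alpha\setminus i}Y$. Lemma 6.1(b) gives $W\ge Y'$. Hence $T_i(W-Y')=0$, and $W=Y'$ by the same lemma.

If $i\notin\alpha$, the inequality $T_iW\le T_\alpha Y$ makes the law of the $T_iW$-chain from $u_i$ absolutely continuous with respect to that of the $T_\alpha Y$-chain. The first chain ends by cutting off the $i$-th gap alone. By Step 3, the second almost surely does not. So $T_iW=0$, and $W=0$.

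By the claim and the induction hypothesis, $\ell_iZ$ determines $Y_\alpha$ whenever $i\in\alpha$. Every pattern with at least one link has such an $i$. The term without links is then determined as well.

*Step 5: the converse.* By Theorem A and Propositions 5.4 and 5.5, non-negative regular solutions are bounded on $\{L\ge L_0\}$. Now apply Lemmas 6.3 and 6.2. ∎

*Proof of Theorem C.* Give $\partial_j$ weight one and $\partial_r$ weight two. The leading symbols of the system, including translation invariance, are
$$\frac\kappa2\xi_j^2-\tau\quad(1\le j\le N),\qquad\sum_j\xi_j .$$
At a common zero, all the $\xi_j$ agree up to sign. Since $N$ is odd, they must all vanish. After eliminating $\tau$, we therefore have a complete intersection of $N-1$ quadrics and one linear form. Its quotient ring has dimension $2^{N-1}$.

By induction on the weight, every derivative of a solution is a linear combination, with smooth coefficients, of $2^{N-1}$ fixed derivatives. These satisfy a closed first-order linear system on a connected domain. So the solution space has dimension at most $2^{N-1}$.

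On the other hand, the number of link patterns is
$$\sum_{d\text{ odd}}\binom N{(N-d)/2}=2^{N-1}.$$
By Theorems A and B, the functions $T_\alpha Z_{d(\alpha)}$ are positive solutions, and their non-negative combinations are exactly the non-negative solutions. They are linearly independent, because a linear relation would give two representations of one non-negative solution. ∎
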